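\documentclass[reqno]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\KK}{\mathbb K}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ca}{\mathcal}
\newcommand{\ba}{\mathbf a}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}

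\begin{document}

\title{An optimal and effective error term for the irreducibility of $f(2^n,3^m,X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\in\Z[t_1,\dots,t_r,X]$ satisfy Zannier's pull-back condition and let $a_1,\dots,a_r\in\Q\smallsetminus\{0,\pm1\}$. We prove that $f(a_1^{n_1},\dots,a_r^{n_r},X)$ is irreducible over $\Q$ for all but $O(N^{r-1})$ integer vectors with $|n_i|\le N$. The result is unconditional, the exponent is optimal, and the implied constant is effective. We also obtain the optimal bound for specializations at $S$-units of any number field.
\end{abstract}

\maketitle

\section{Introduction and main result}

Let $f\in\Z[t_1,\dots,t_r,X]$ be an irreducible polynomial that involves $X$. In Cohen's quantitative form \cite{Coh}, Hilbert's irreducibility theorem says that $f(n_1,\dots,n_r,X)$ is irreducible over $\Q$ for all but $O(N^{r-1/2}\log N)$ integer vectors with $|n_i|\le N$. This paper concerns the error term in the multiplicative analogue, where $t_i$ runs over the powers of a fixed number $a_i$.

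Write $\bt=(t_1,\dots,t_r)$ and $\bt^\bn=(t_1^{n_1},\dots,t_r^{n_r})$. Unramified covers of $\Gm^r$, such as $X^2=t_1$, split on a positive proportion of the points $\ba^\bn$. They are excluded by the pull-back condition of Zannier \cite{Zan}:
\begin{itemize}
\item[(PB)] $\deg_Xf\ge1$, and $f(\bt^\bm,X)$ is irreducible in $\Qb[\bt,X]$ for all $\bm\in\Z_{>0}^r$.
\end{itemize}
Put
\[
\ca N(f,\ba;N)=\#\{\bn\in(\Z\cap[-N,N])^r : f(\ba^\bn,X)\text{ is irreducible over }\Q\}.
\]
Assume (PB) and $a_i\in\Z\smallsetminus\{0,\pm1\}$. Zannier's method gives $\ca N(f,\ba;N)\gg N^r$ for large $N$. Bary-Soroker, Garzoni and Matei \cite[Theorem 1.1]{BGM} proved that the Generalized Riemann Hypothesis (GRH) implies $\ca N(f,\ba;N)=(2N+1)^r+o(N^r)$. We remove the hypothesis and find the true size of the error term.

\begin{theorem}\label{t:main}
Let $f\in\Z[\bt,X]$ satisfy \emph{(PB)} and let $\ba\in(\Q\smallsetminus\{0,\pm1\})^r$. Then
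\[
\ca N(f,\ba;N)=(2N+1)^r+O(N^{r-1})\qquad(N\ge1),
\]
with an implied constant that is effectively computable from $f$ and $\ba$.
\end{theorem}

The method also treats all the $S$-integral points of the torus.

\begin{theorem}\label{t:units}
Let $K$ be a number field and $S$ a finite set of places such that $\ca O_S^\times$ has rank $s\ge1$. Let $f\in K[\bt,X]$ satisfy \emph{(PB)}. Among the $\asymp N^{rs}$ points $\gamma\in(\ca O_S^\times)^r$ of logarithmic height at most $N$, all but $O(N^{(r-1)s})$ make $f(\gamma,X)$ irreducible over $K$. The implied constant is effective.
\end{theorem}

Neither exponent can be lowered, for any $r$, $\ba$ or $S$. Indeed, $X^2-4-(t_1-1)\cdots(t_r-1)$ becomes $X^2-4$ whenever some $t_i$ equals $1$. It satisfies (PB), because $4+\prod(t_i^{m_i}-1)$ is squarefree as a polynomial in $t_1$.

For $r=1$ there are only finitely many exceptions, by D\`ebes \cite{Deb92}; see Siksek and Stoll \cite{SS} for a full description in the case of $S$-units. For $r\ge2$, the Subspace Theorem method of Corvaja and Zannier \cite{CZ98,CZ05} applies to points at which the roots of $f$ have rapidly convergent expansions. Roughly, these are the $\bn$ at distance at least $\varepsilon N$ from certain hyperplanes. The points closer to these hyperplanes are the main difficulty in Theorem~\ref{t:main}.

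Proofs of GRH (as reported in \cite{Sieve}) and of Vojta's conjecture \cite{OAI} have recently been announced. We have not checked them and use neither. The first would make the density statement of \cite{BGM} unconditional. Vojta's conjecture predicts that the exceptional $\bn$ lie on finitely many hyperplanes. That would give the exponent $r-1$, but no computable constant. We do not prove this qualitative prediction. Also, for arbitrary algebraic $a_i$ in place of rational ones, we obtain only the error term $O(N^{r-1/2})$; see case (C) below.

\section{Method of Proof}

Fix $\Qb\subset\C$ and a number field $K$. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_r$, where the $\Gamma_i\subset K^\times$ are free abelian groups of the same rank $s\ge1$. Choose a basis of each, the same one for equal groups. This identifies $\Gamma$ with $\Z^{rs}$, and $\|\gamma\|$ denotes the maximum norm. We consider three cases, each with its exponent $\kappa$.
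\begin{itemize}
\item[(A)] $\Gamma_i=\langle a_i\rangle$, where each $a_i$ is real and is not an algebraic unit; $\kappa=r-1$.
\item[(B)] $\Gamma_1=\dots=\Gamma_r$; $\kappa=(r-1)s$.
\item[(C)] $\Gamma_i=\langle a_i\rangle$, where no $a_i$ is a root of unity; $\kappa=r-\frac12$.
\end{itemize}
Put $\ca R=K[\bt^{\pm1}]$ and $\Omega=\bigcup_{n\ge1}\Qb(t_1^{1/n},\dots,t_r^{1/n})$. The field $\Omega$ is normal over $K(\bt)$. Most of the paper is devoted to the following theorem on roots.

\begin{theorem}\label{t:roots}
Let $F\in\ca R[X]$ be monic with no root in $\Omega$, and let
\[
E=\{\gamma\in\Gamma: F(\gamma,X)\text{ has a root in }K\}.
\]
In each of the cases \emph{(A)}, \emph{(B)}, \emph{(C)} we have $\#\{\gamma\in E:\|\gamma\|\le N\}=O(N^\kappa)$, with an effective constant.
\end{theorem}

It implies a statement on Galois groups that does not need (PB).

\begin{theorem}\label{t:galois}
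Let $f\in K[\bt,X]$ be separable of degree $d\ge1$ in $X$, and let $G_0$ be its Galois group over $\Omega$. In each of the cases \emph{(A)}, \emph{(B)}, \emph{(C)}, the following holds for all but $O(N^\kappa)$ points $\gamma\in\Gamma$ with $\|\gamma\|\le N$: the polynomial $f(\gamma,X)$ is separable of degree $d$, and its Galois group over $K$ contains $G_0$ as a permutation group. The constant is effective.
\end{theorem}

\begin{proof}
Discard the $O(N^{(r-1)s})$ zeros of the leading coefficient and of the discriminant; see \eqref{e:SZ}. After scaling $X$ we may assume that $f$ is monic. Let $L$ be its splitting field over $K(\bt)$ and $A$ the integral closure of $\ca R$ in $L$. Then $G_0=\Gal(L/L\cap\Omega)$. For each subgroup $D\le\Gal(L/K(\bt))$ not containing $G_0$, choose $y_D\in A\cap L^D$ outside $\Omega$. Its minimal polynomial $F_D\in\ca R[X]$ has no root in $\Omega$.

Extend $\bt\mapsto\gamma$ to a homomorphism $\phi\colon A\to\Qb$, and let $D$ be the decomposition group of $\ker\phi$. Then $D$ is the Galois group of $f(\gamma,X)$, acting on the roots, and $\phi(A\cap L^D)=K$. If $D\not\supseteq G_0$, then $F_D(\gamma,X)$ has the root $\phi(y_D)\in K$. Now apply Theorem~\ref{t:roots} to each $F_D$.
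\end{proof}

Under (PB) the polynomial $f$ is irreducible over $\Omega$, so $G_0$ is transitive. Hence case (A) gives Theorem~\ref{t:main}. For Theorem~\ref{t:units}, write $\ca O_S^\times$ as the product of its torsion subgroup and a free group $\Gamma_1$. The norm $\|\gamma\|$ is comparable to the height, so case (B) applies to the finitely many twists of $f$ by roots of unity. Case (C) gives an unconditional power saving in the number field version of the theorem of \cite{BGM}.

We now outline the proof of Theorem~\ref{t:roots}. Unlike \cite{BGM}, it does not sieve. At a given place, if $\bn$ is at distance about $W$ from a finite set of hyperplanes, which we call walls, then the roots of $F$ are analytic on a polyannulus of logarithmic width $W$ around $\ba^\bn$. An interpolation determinant then puts the nearby points of $E$ on a hypersurface of degree $O(N/W)$. This is enough for the exponent $r-\frac12$. Two further problems arise for the exponent $r-1$.
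\begin{enumerate}
\item The bound is weak near a wall. Near an irrational wall we pass from the real place to a $p$-adic one, whose walls are rational. Near a rational wall we move parallel to it. Only neighbourhoods of subspaces of codimension two remain.
\item In those neighbourhoods, every dyadic range $\sqrt N\le W\le N$ could contribute $N^{r-1}$. We avoid the resulting factor $\log N$ by working on planes and using an incidence bound.
\end{enumerate}
Combining expansions of algebraic functions with the product formula is an old idea in this subject; see Bombieri \cite{Bom} and D\`ebes \cite{Deb86}. The determinant is modelled on that of Bombieri and Pila \cite{BP}. The incidence bound uses a cell decomposition of the kind familiar from the Szemer\'edi--Trotter theorem.

\section*{Notation List}
\begin{list}{}{\setlength{\labelwidth}{2.2cm}\setlength{\leftmargin}{2.5cm}\renewcommand{\makelabel}[1]{#1\hfil}}
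\item[$|\bx|$, $|\bx|_1$] the maximum norm and the sum norm of a real vector.
\item[$u^\lambda$, $\bu^q$] $(u^{\lambda_1},\dots,u^{\lambda_r})$ and $(u_1^q,\dots,u_m^q)$. Tuples are multiplied coordinatewise.
\item[$\chi_\nu(\bt)$] the monomial $\prod t_i^{\nu_i}$.
\item[$\partial_\lambda$] the derivation $\sum\lambda_it_i\,\partial/\partial t_i$, extended to $\overline{K(\bt)}$.
\item[$e_i$] the $i$th standard basis vector.
\item[$v$] a place, that is, an embedding of $\Qb$ in $\C_v=\C$ or $\C_p$. The inclusion $\Qb\subset\C$ is denoted by $\infty$.
\item[$\Log\bz$] $(\log|z_1|_v,\dots,\log|z_m|_v)$.
\item[$h$] the absolute logarithmic height. For a polynomial, it is the height of the affine point formed by the coefficients.
\item[$O$, $\ll$, $\asymp$] unless stated otherwise, the constants depend on $F$, $K$, $\Gamma$ and the chosen places and coordinates, but not on $N$, $W$, $\gamma$ or $\lambda$.
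\end{list}

\section{Preliminary lemmas}

In this section and the next, $F\in\ca R[X]$ is monic of degree $d$, is irreducible over $\Qb(\bt)$, and has a root $y\notin\Omega$. Its discriminant is $\Delta$. Differentiating $F(\bt,y)=0$ shows that $\Delta\,\partial_\lambda y\in\ca R[y]$. So $\partial_\lambda$ preserves the ring $\ca A=\ca R[1/\Delta][y]$.

\begin{definition}
A nonzero $\lambda\in\Z^r$ is \emph{pure} if $\Gamma_i$ is the same group $\Gamma_\lambda$ for all $i$ with $\lambda_i\ne0$. It is \emph{degenerate} if $p(\partial_\lambda)y=0$ for some nonzero polynomial $p$ whose roots are simple and rational.
\end{definition}

By a \emph{change of coordinates} we mean a monomial automorphism of $\Gm^r$ that mixes only coordinates with equal groups $\Gamma_i$, followed by a permutation of the coordinates and of the groups. It preserves each of the cases (A), (B), (C), respects purity and degeneracy, and alters $\|\gamma\|$ by a bounded factor. Any primitive pure vector can be turned into $e_r$ in this way.

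\begin{lemma}\label{l:degenerate}
Suppose that $r\ge2$ and $e_r$ is degenerate. Then there are a number field $K'\supseteq K$ and a monic $F'\in K[t_1,\dots,t_{r-1}][X]$, with no root in $\Omega$, such that $F'(\gamma_1,\dots,\gamma_{r-1},X)$ has a root in $K'$ whenever $\gamma\in E$ and $\Delta(\gamma)\neq0$.
\end{lemma}

\begin{proof}
Put $\partial=\partial_{e_r}$. By Lagrange interpolation, $y=\sum_\theta y_\theta$, where $\theta$ runs over the roots of $p$, $y_\theta\in\ca A$ and $\partial y_\theta=\theta y_\theta$. Choose $\theta$ with $y_\theta\notin\Omega$. The element $t_r^{-\theta}y_\theta$ is killed by $\partial$, hence so are the coefficients of its minimal polynomial over $K(\bt)$. It is therefore algebraic over $K(t_1,\dots,t_{r-1})$. Choose a nonzero $g\in K[t_1,\dots,t_{r-1}]$ such that $y'=gt_r^{-\theta}y_\theta$ is integral over that ring, and let $F'$ be the minimal polynomial of $y'$.

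Let $n$ be the denominator of $\theta$, and let $K'$ be generated over $K$ by all $n$th roots of elements of $\Gamma_r$. A root of $F(\gamma,X)$ in $K$ defines a homomorphism $\ca A\to K$. It extends to $\ca A[t_r^{1/n}]\to K'$, and the image of $y'$ is the required root.
\end{proof}

\begin{lemma}\label{l:lines}
Fix an integer $q\ge1$. For each nondegenerate $\lambda\ne0$ there is a nonzero $R_\lambda\in K[\bt]$ of degree $O_q(|\lambda|)$ such that $F(\gamma u^{q\lambda},X)$ has no root in $\Qb(u)$ whenever $\gamma\in\Gamma$ and $R_\lambda(\gamma)\ne0$.
\end{lemma}

\begin{proof}
A root $\eta\in\Qb(u)$ is integral over $\Qb[u^{\pm1}]$, so it is a Laurent polynomial. Its orders at $0$ and $\infty$ show that its exponents lie in $[-M,M]$, for an integer $M=O_q(|\lambda|)$ independent of $\gamma$. Put $p(Y)=\prod_{|j|\le M}(qY-j)$. Then
\[
\Delta^{2M+1}p(\partial_\lambda)y=g(\bt,y),
\]
where $g\in\ca R[X]$ is nonzero and has degree less than $d$ in $X$. The exponents of $\bt$ in $g$ are $O(M)$, since each application of $\partial_\lambda$ increases them by $O(1)$. Let $R_\lambda$ be $\Delta\cdot\Res_X(F,g)$, multiplied by a monomial to clear denominators. It is nonzero because $F$ is irreducible.

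Suppose that $\Delta(\gamma)\ne0$ and that $\eta$ exists. The homomorphism $\ca A\to\Qb(u)$ with $\bt\mapsto\gamma u^{q\lambda}$ and $y\mapsto\eta$ carries $q\partial_\lambda$ to $u\,d/du$. So it kills $g(\bt,y)$, and hence kills the resultant. Setting $u=1$ gives $R_\lambda(\gamma)=0$.
\end{proof}

\begin{definition}
Let $\bu=(u_1,\dots,u_m)$ and $W>0$. A monic $P\in\C_v[\bu^{\pm1}][X]$ is \emph{$W$-split} if it is a product of factors $X-\sum_{\bj\in\Z^m}c_\bj\chi_\bj(\bu)$ with $\sum_\bj|c_\bj|_v\,e^{W|\bj|_1}<\infty$.
\end{definition}

If $P$ is $W$-split and $0\ne\lambda\in\Z^m$, then $P(u^\lambda,X)$ is $W/|\lambda|$-split. Setting some of the $u_j$ equal to $1$ also preserves the property.

At finite places we use the Abhyankar--Jung theorem \cite[Theorem 1.1]{PR}: if $\KK$ is algebraically closed of characteristic zero, and the discriminant of a monic polynomial over $\KK[[x_1,\dots,x_m]]$ is a monomial times a unit, then its roots lie in $\KK[[x_1^{1/n},\dots,x_m^{1/n}]]$ for some $n$. For a polynomial of degree $d$ one may take $n=d!$, since each root generates a Kummer extension of degree at most $d$.

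\begin{lemma}\label{l:split}
Fix a place $v$ and write $\bt=(\bz,\bw)$, where $\bz=(t_1,\dots,t_m)$ and $1\le m\le r$. There are positive integers $q,C$, a nonzero $Q\in K[\bw]$, and a finite set $\ca L$ of nonzero rational linear forms on $\R^m$, containing the coordinate forms, with the following property. If $W\ge1$ and $(\bz_0,\bw_0)\in(\C_v^\times)^r$ satisfy
\[
|\Log\bw_0|\le W,\qquad |Q(\bw_0)|_v\ge e^{-W},\qquad|\ell(\Log\bz_0)|\ge CW\quad(\ell\in\ca L),
\]
then $F(\bz_0\bu^q,\bw_0,X)$ is $W$-split.
\end{lemma}

\begin{proof}
Write $\Delta=\sum_\nu\Delta_\nu(\bw)\chi_\nu(\bz)$ with all $\Delta_\nu\ne0$. Let $\ca L_0$ consist of the coordinate forms and the forms $\langle\nu-\nu',\cdot\rangle$ with $\nu\ne\nu'$. Note that any fixed Laurent polynomial has absolute value at most $e^{O(W)}$ at $\bw_0$.

\emph{Archimedean $v$.} Take $q=d!$ and $\ca L=\ca L_0$. Take $Q$ divisible in $K[\bw^{\pm1}]$ by every $\Delta_\nu$, so that $\log|\Delta_\nu(\bw_0)|_v=O(W)$. If $C$ is large, one term of $\Delta(\bz,\bw_0)$ exceeds the sum of all the others on the polyannulus $|\Log\bz-\Log\bz_0|<2qW$. So $F=0$ defines an unramified covering of this polyannulus. Each generator of the fundamental group $\Z^m$ permutes the roots with order dividing $q$. After the substitution $\bz=\bz_0\bu^q$, the roots are therefore holomorphic on $|\Log\bu|<2W$. Their Laurent series give the splitting.

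\emph{Finite $v$.} Let $\KK=\overline{K(\bw)}$. Cover $\R^m$ by finitely many cones, each spanned by linearly independent integer vectors $\omega_1,\dots,\omega_m$, on which no form in $\ca L_0$ changes sign. For one such cone substitute $\bz=x_1^{\omega_1}\cdots x_m^{\omega_m}$. Then $\Delta$ becomes a monomial times a polynomial in $\bx$ with nonzero constant term. Scaling $X$ by a monomial turns $F$ into a monic $\tilde F\in K[\bw^{\pm1}][\bx][X]$ whose discriminant has the same shape. After multiplying the $\omega_l$ by $d!$, all roots of $\tilde F$ lie in $\KK[[\bx]]$.

We bound their coefficients as in Eisenstein's theorem. Let $Y=\sum_nY_n$ be a root, with $Y_n\in\KK[\bx]$ homogeneous of degree $n$. Let $b$ be the lowest homogeneous part of $\tilde F_X(\bx,Y)\neq0$, and let $g=\deg b$. Write $Y(T\bx)=Y^*+T^g\eta$, where $Y^*=\sum_{n\le g}Y_nT^n$ and $\eta=\sum_{n\ge1}Y_{g+n}T^n$. Then $\tilde F_X(T\bx,Y^*)\equiv bT^g\pmod{T^{g+1}}$. Taylor's formula at $Y^*$ gives $\tilde F(T\bx,Y^*)\equiv0\pmod{T^{2g+1}}$ and, after division by $T^{2g}$,
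\begin{equation}\label{e:eis}
b\,\eta=\sum_{2i+j\ge2}b_{ij}T^i\eta^j,\qquad b_{ij}\in\KK[\bx].
\end{equation}
The sum is finite, and it expresses $bY_{g+n}$ in terms of the earlier $Y_{g+n'}$.

Let $\ca B\subset\KK$ be the $K[\bw^{\pm1}]$-algebra generated by the coefficients of $Y_0,\dots,Y_g$, $b$ and the $b_{ij}$, and by the inverses of the nonzero coefficients of $b$, for all roots and all cones. By \eqref{e:eis} and division by $b$, every $Y_n$ lies in $\ca B[\bx]$. Choose $Q\ne0$ whose product with each of these finitely many generators is integral over $K[\bw]$. Then $\bw\mapsto\bw_0$ extends to a homomorphism $\ca B\to\C_v$, under which each generator has absolute value at most $e^{O(W)}$.

Apply this homomorphism, and let $\|\cdot\|_v$ be the Gauss norm on $\C_v[\bx]$, which is multiplicative. We have $\|b_{ij}\|_v\le B\|b\|_v$ for some $B$ with $1\le B\le e^{O(W)}$. By \eqref{e:eis} and induction, $\|Y_{g+n}\|_v\le B^{2n-1}$, because $1+2(n-i)-j\le2n-1$. Hence
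\begin{equation}\label{e:growth}
\|Y_n\|_v\le e^{O(W(n+1))}\qquad(n\ge0).
\end{equation}

Let $\ca L$ consist of $\ca L_0$ and the bases dual to the $(\omega_l)$. Let $q\geq 1$ be a common multiple of the numbers $\det(\omega_l)$. Choose a cone containing $-\Log\bz_0$ and a point $\bx_0$ above $\bz_0$. Then $|x_{0,l}|_v\le e^{-CW}$ for all $l$. The substitution $\bz=\bz_0\bu^q$ lifts to $x_l=x_{0,l}\chi_{\mu_l}(\bu)$, with fixed $\mu_l\in\Z^m$. If $C$ is large, \eqref{e:growth} shows that the resulting Laurent series satisfy the required convergence condition. Undoing the scaling of $X$ completes the proof.
\end{proof}

\section{Counting Lemmas}

We first trap the points that lift to a cover (a thin set of type II) in a hypersurface. We then count points on hypersurfaces (thin sets of type I), and combine the two steps. We use Liouville's inequality in the form
\begin{equation}\label{e:liou}
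\big|\log|\xi|_v\big|\le[K:\Q]\,h(\xi)\qquad(\xi\in K^\times).
\end{equation}

\subsection{Thin sets of type II}

\begin{lemma}\label{l:det}
Let $D=[K:\Q]$, $\varepsilon=1/(1280D)$, $m\in\{1,2\}$ and $H\ge W\ge1$. Let $P\in K[u_1^{\pm1},\dots,u_m^{\pm1}][X]$ be monic of degree $d$, be $W$-split at some place $v$, and have no root in $K(\bu)$. Suppose that $h(P)\le H$ and that the exponents of $\bu$ in $P$ are at most $H/W$ in absolute value. Then some nonzero $\Phi\in K[\bu]$ of degree $O_{d,D}(H/W)$ vanishes at every $\bu\in(K^\times)^m$ such that $h(u_j)\le\varepsilon W$ for all $j$ and $P(\bu,X)$ has a root in $K$.
\end{lemma}

\begin{proof}
The implied constants here depend only on $d$ and $D$. At such a point $\bu$ we have $|\Log\bu|\le D\varepsilon W\le W/2$. The root has height $O(H)$, and it is the value at $\bu$ of one of the $d$ series in the splitting. So it suffices to fix one series $Y=\sum c_\bj\chi_\bj$ and treat the set $Z$ of points at which $Y(\bu)\in K$.

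The coefficients of $P$ are bounded by $e^{O(H)}$ on $|\Log\bu|\le W$, and so is $Y$. Cauchy's inequality (for finite $v$, the Gauss norms of radii $e^{\pm W}$) gives
\[
|c_\bj|_v\le\exp(O(H)-W|\bj|_1).
\]
Let $n$ be a positive multiple of $10$, and let $Y^*$ be the part of $Y$ with $|\bj|_1\le n/10$. On $Z$ we have
\[
|Y^*|_v\le e^{O(H)},\qquad|Y-Y^*|_v\le\exp(O(H)-nW/40).
\]

Consider the $M=2n^m$ functions $\chi_\bi$ and $\chi_\bi Y$ with $\bi\in\{0,\dots,n-1\}^m$. Let $\Theta\in K$ be the determinant of their values at any $M$ points of $Z$. If $Y$ is replaced by $Y^*$, all the functions lie in the span of $(6n/5)^m<3M/4$ monomials. Write $Y=Y^*+(Y-Y^*)$ and expand $\Theta$ by multilinearity. In each nonzero term, at least $M/4$ columns contain the factor $Y-Y^*$. Therefore
\[
\log|\Theta|_v\le M\big(\log M+O(H)+2D\varepsilon nW-nW/160\big).
\]
Bounding the determinant row by row at every place gives
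\[
h(\Theta)\le M\big(\log M+O(H)+2\varepsilon nW\big).
\]
If $\Theta\ne0$, then \eqref{e:liou} yields $nW/320\ll H+\log n$. This is false when $n\ge C'H/W$, for a large constant $C'$. Fix such an $n=O(H/W)$.

All the determinants now vanish. So there are $A,B\in K[\bu]$, not both zero and of degree $O(n)$, with $A+BY=0$ on $Z$. Write $P=\sum_iP_iX^i$. The Laurent polynomial $\sum_iP_i(-A)^iB^{d-i}$ vanishes on $Z$. It is nonzero, since $P$ is monic and has no root in $K(\bu)$. Clear its denominators and multiply over the $d$ series.
\end{proof}

\subsection{Thin sets of type I}
Let $A_1,\dots,A_r$ be subsets of a field, each of size at most $L$, and let $R$ be a nonzero polynomial. The Schwartz--Zippel lemma states that
\begin{equation}\label{e:SZ}
\#\{\gamma\in A_1\times\dots\times A_r:R(\gamma)=0\}\le L^{r-1}\deg R .
\end{equation}
We need a variant for small values, and a refinement for plane curves.

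\begin{lemma}\label{l:small}
Let $0\ne Q\in\C_v[w_1,\dots,w_n]$ and $W\ge1$. Let $A_1,\dots,A_n\subset\C_v$ have size at most $L$, and suppose that distinct elements of each $A_j$ are at distance at least $e^{-W}$. Then $|Q|_v\ge e^{-O_Q(W)}$ at all but $O_Q(L^{n-1})$ points of $\prod A_j$. There is no exception if $n=0$.
\end{lemma}

\begin{proof}
Use induction on $n$, applied to the leading coefficient of $Q$ in $w_n$. For each $(w_1,\dots,w_{n-1})$ that is not exceptional, factor $Q$ as a polynomial in $w_n$. Each root is at distance less than $e^{-W}/2$ from at most one element of $A_n$. Discard these elements.
\end{proof}

\begin{lemma}\label{l:grid}
Let $\beta_1,\beta_2>1$ be real, and let $\Phi\in\C[u_1,u_2]$ be irreducible of degree $k$, with at least three terms. The number of $\bm\in\Z^2$ with $|\bm|\le W$ and $\Phi(\beta_1^{m_1},\beta_2^{m_2})=0$ is $O(k^2+k^{4/3}W^{2/3})$, with an absolute constant.
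\end{lemma}

\begin{proof}
We may assume that $W>k$. The exponents of $\Phi$ are not collinear, as otherwise it would factor. So for $0\ne\delta\in\Z^2$, the polynomial $\Phi(\beta_1^{\delta_1}u_1,\beta_2^{\delta_2}u_2)$ is not proportional to $\Phi$. By B\'ezout's theorem, at most $k^2$ pairs of solutions differ by $\delta$.

Cover $[-W,W]^2$ by a grid of squares of side $L=(W/k)^{1/3}$. Let $V$ be the set of real solutions $\bm$. Each of the $O(W/L)$ grid lines meets $V$ in at most $k$ points. A square that meets $V$, but not on its boundary, contains a whole connected component of $V$. This corresponds to a component of $\{\operatorname{Re}\Phi=\operatorname{Im}\Phi=0\}\subset\R^2$, and there are at most $k(2k-1)$ of these by Milnor's bound \cite[Theorem 2]{Mil}. Thus $O(kW/L+k^2)$ squares meet $V$.

The number of integer solutions is at most this number of squares plus the number of pairs of distinct solutions in a common square. The latter is $O(L^2k^2)$. Finally, $kW/L=L^2k^2=k^{4/3}W^{2/3}$.
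\end{proof}

\subsection{Counting in a cube}
A \emph{chart} consists of a change of coordinates, a division $\bt=(\bz,\bw)$ of the new coordinates with $\bz=(t_1,\dots,t_m)$ and $m\geq 1$, and a place $v$. Lemma~\ref{l:split} attaches a set of forms $\ca L$ to it. We single out the following subcase of (A):
\begin{itemize}
\item[(A$'$)] all $a_i>1$, and any two of them are equal or multiplicatively independent.
\end{itemize}

\begin{lemma}\label{l:cube}
Assume that no pure vector is degenerate. For each chart there is an integer $C\geq1$ with the following property. Put
\[
\ca U(W)=\{(\bz,\bw)\in\Gamma:\ |\Log\bw|\le W,\ |\ell(\Log\bz)|\ge CW\text{ for all }\ell\in\ca L\}.
\]
Let $1\le W\le N$ and $k=N/W$. In any cube of side $W$ in $\Gamma\cong\Z^{rs}$, the number of $\gamma\in E\cap\ca U(W)$ with $\|\gamma\|\le N$ is
\begin{itemize}
\item[(i)] $O(kW^{(r-1)s})$;
\item[(ii)] $O\big(W^{r-2}(k^2+k^{4/3}W^{2/3}+k^{3/5}W)\big)$, if \emph{(A$'$)} holds and $m\ge2$.
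\end{itemize}
\end{lemma}

\begin{proof}
Take $q$ and $Q$ from Lemma~\ref{l:split}. On the points to be counted, each coordinate $w_j$ takes $O(W^s)$ values. Two distinct values $w,w'$ satisfy $h(w'/w)=O(W)$ and $|w|_v\ge e^{-W}$. By \eqref{e:liou} applied to $1-w'/w$, they are at distance at least $e^{-O(W)}$. By Lemma~\ref{l:small}, after discarding $O(W^{(r-1)s})$ points we have $|Q(\bw)|_v\ge e^{-C_1W}$, for an integer constant $C_1\geq1$.

Let $C$ be $C_1$ times the constant of Lemma~\ref{l:split}, and let $\Sigma$ be the set of remaining points. By that lemma, applied with $C_1W$,
\begin{equation}\label{e:issplit}
F(\bz\bu^q,\bw,X)\text{ is $W$-split for every }(\bz,\bw)\in\Sigma .
\end{equation}
Enlarge $K$ to contain $q$th roots of the basis elements of the $\Gamma_i$, taking the positive roots in case (A$'$). They define injective homomorphisms $b\mapsto b^{1/q}$ on the $\Gamma_i$.

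\emph{Claim. Let $\lambda\in\Z^m\times\{0\}^{r-m}$ be pure. Each coset of $\{b^\lambda:b\in\Gamma_\lambda\}$ contains $O(k|\lambda|)$ points of $\Sigma$ with $R_\lambda\ne0$.}

Put $W'=W/|\lambda|$. Any two of these points differ by a factor $b^\lambda$ with $\|b\|\le W'$, so we may assume that $W'\ge1$. For a small constant $c>0$, cover the points by $O(1)$ sets $\{\gamma b^\lambda:\|b\|\le cW'\}$, each centred at one of them. The polynomial $F(\gamma u^{q\lambda},X)$ is $W'$-split by \eqref{e:issplit}, and has no rational root by Lemma~\ref{l:lines}. It has height $O(N)$ and exponents $O(|\lambda|)$. If $c$ is small, then $h(b^{1/q})\le\varepsilon W'$. Lemma~\ref{l:det}, with $H$ a constant multiple of $N$, gives a nonzero polynomial of degree $O(N/W')$ vanishing at $b^{1/q}$ whenever $\|b\|\le cW'$ and $\gamma b^\lambda\in E$. This proves the claim.

For (i), take $\lambda=e_1$. The cube meets $O(W^{(r-1)s})$ cosets, and by \eqref{e:SZ} it contains $O(W^{(r-1)s})$ zeros of $R_\lambda$.

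For (ii), put $T=k^{1/5}$. Remove from $\Sigma$ the zeros of $R_\lambda$ for all pure $\lambda\in\Z^2\times\{0\}^{r-2}$ with $|\lambda|\le T$. By \eqref{e:SZ}, this removes $O(T^3W^{r-1})=O(k^{3/5}W^{r-1})$ points. Cover the rest by $O(W^{r-2})$ patches
\[
\{\gamma\cdot(a_1^{m_1},a_2^{m_2},1,\dots,1):|\bm|\le cW\},
\]
each centred at a remaining point $\gamma$. The polynomial $F(\gamma\cdot(u_1^q,u_2^q,1,\dots,1),X)$ is $W$-split. It has no root in $K(u_1,u_2)$: such a root would be a Laurent polynomial, and setting $u_2=1$ would contradict $R_{e_1}(\gamma)\ne0$. By Lemma~\ref{l:det}, the points of $E$ in the patch satisfy $\Phi(\beta_1^{m_1},\beta_2^{m_2})=0$, where $\beta_j=a_j^{1/q}$ and $\Phi\ne0$ has degree $O(k)$.

Factor $\Phi$ over $\C$ into irreducible polynomials of degrees $k_i$, so that $\sum k_i\ll k$. By Lemma~\ref{l:grid}, the factors with at least three terms contribute $O(k^2+k^{4/3}W^{2/3})$ points. The factors with at most one solution in the patch contribute $O(k)$.

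Every other factor defines a curve $\chi_\nu(\bu)=\text{const}$, with $\nu\in\Z^2$ primitive and $|\nu|\le k_i$. A difference $\bm\neq0$ of two solutions satisfies $a_1^{\nu_1m_1}a_2^{\nu_2m_2}=1$. By (A$'$), either $a_1=a_2$ or $\nu$ is a coordinate vector up to sign. In both cases $\lambda=(\nu_2,-\nu_1,0,\dots,0)$ is pure, and the solutions lie in one coset of $\{b^\lambda:b\in\Gamma_\lambda\}$. If $|\lambda|\le T$, the claim bounds the contribution by $O(kk_i)$, which sums to $O(k^2)$. There are $O(k/T)$ factors with $|\lambda|>T$, and each has $O(W/T)$ solutions. They contribute $O(kW/T^2)=O(k^{3/5}W)$ in total. Summing over the patches gives (ii).
\end{proof}

\section{Proof of Theorem~\ref{t:roots}}

Enlarging $K$ only enlarges $E$. Treating the factors of $F$ separately, we may therefore assume that $F$ is irreducible over $\Qb(\bt)$.

In case (A) we may also assume (A$'$). Indeed, the numbers $|a_i|$ in one class of multiplicative dependence generate a cyclic group, whose generator $b>1$ lies in $K$ and is not a unit. Replace these $a_i$ by $b$, and replace $F$ by its $2^r$ twists by signs. The exponent vectors are mapped injectively, and their norms grow by a bounded factor.

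We argue by induction on $r$. Let $r=1$. Since $y\notin\Omega$, the smooth model of $F=0$ is ramified over some point of $\Gm$. Put $n=2d+1$. For $c\in\Gamma$, the curve $F(cu^n,X)=0$ is geometrically irreducible because $\gcd(n,d)=1$. It has at least $n$ branch points over the $u$-line, so its genus $g$ satisfies $2g-2\ge n-2d>0$. It has finitely many $K$-points by Faltings \cite{Fal}. R\'emond \cite{Rem} proved that if a polynomial in two variables has finitely many zeros in $K^2$, then their number is bounded explicitly in terms of its degree, its height and $K$. As $\Gamma/\Gamma^n$ is finite, $\#E$ is effectively bounded.

Let $r\ge2$. If some pure vector is degenerate, change coordinates so that $e_r$ is degenerate. Lemma~\ref{l:degenerate}, the induction hypothesis and \eqref{e:SZ} then give the result, since the last coordinate takes $O(N^s)$ values. So assume that no pure vector is degenerate, and Lemma~\ref{l:cube} applies.

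As $\kappa>0$, it suffices to count the $\gamma\in E$ with $N/2<\|\gamma\|\le N$, for large $N$. We shall use finitely many charts, chosen independently of $N$. When applying Lemma~\ref{l:cube} we replace $N$ by a constant multiple if necessary.

\subsection*{Case (B)}
Every matrix in $\mathrm{GL}_r(\Z)$ now gives a change of coordinates. Since $\|\gamma\|\ll h(\gamma)$, there is a fixed finite set of places, at one of which $|\Log\gamma|\asymp N$. Fix such a place $v$. For a chart $\tau$ at $v$ and $\xi\in\R^r$, let $(\xi',\xi'')\in\R^m\times\R^{r-m}$ be the new coordinates of $\xi$. Put
\[
\mu_\tau(\xi)=\min_{\ell\in\ca L}|\ell(\xi')|,\qquad\psi_\tau(\xi)=\mu_\tau(\xi)-2C|\xi''|,
\]
where $\ca L$ and $C$ belong to $\tau$. For each $\xi\ne0$ there is a chart in which $\xi''=0$ and the entries of $\xi'$ are linearly independent over $\Q$. For that chart $\psi_\tau(\xi)>0$. By compactness of the unit sphere, finitely many charts suffice to make $\max_\tau\psi_\tau(\xi)\gg|\xi|$ for all $\xi$.

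Take $\xi=\Log\gamma$, a chart attaining the maximum, and the power of two $W$ in the interval $(\mu_\tau(\xi)/2C,\ \mu_\tau(\xi)/C]$. Then $W\asymp N$ and $\gamma\in\ca U(W)$. There are $O(1)$ values of $W$, and $O(1)$ cubes for each. Lemma~\ref{l:cube}(i) gives $O(N^{(r-1)s})$ points.

\medskip
In the two remaining cases we write $\gamma=\ba^\bn$. For a place $v$ at which some $|a_j|_v\ne1$, let $\tau_v$ be the chart in which $\bz$ consists of all $t_j$ with $|a_j|_v\ne1$. In this chart $\Log\bw=0$ on $\Gamma$. In every chart used below, each $\ell(\Log\bz)$ is a nonzero linear form in $\bn$. We call its kernel in $\R^r$ a \emph{wall} of the chart.

\subsection*{Case (C)}
By Kronecker's theorem there is a place $v$ with $|a_1|_v\neq1$. Let $\rho$ be the distance from $\bn$ to the nearest wall of $\tau_v$. There are $O(N^{r-1/2})$ vectors with $\rho\le\sqrt N$. Every other point lies in $\ca U(W)$ for a power of two $W\asymp\rho$. The points with a given $W$ are covered by $O((N/W)^{r-1})$ cubes of side $W$, so they contribute $O(N^r/W)$ by Lemma~\ref{l:cube}(i). Summing over $W\gg\sqrt N$ gives $O(N^{r-1/2})$.

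\subsection*{Case (A)}
Suppose first that at each finite place at most one $a_j$ is a non-unit. For each $j$ choose a finite place $v_j$ with $|a_j|_{v_j}\ne1$. In the chart $\tau_{v_j}$ we have $\bz=t_j$. So the points with $|n_j|>N/2$ lie in $\ca U(cN)$, for a constant $c>0$. Lemma~\ref{l:cube}(i) gives $O(N^{r-1})$ points.

Otherwise there is a finite place $v$ such that $\tau_v$ has $m\ge2$. Its walls are rational hyperplanes, because $\log|a_j|_v\in\Q\log p$, where $p$ is the residue characteristic. The chart $\tau_\infty$ has $m=r$, and its walls have the form
\[
\Pi=\Big\{\bn:\sum_i\mu_in_i\log a_i=0\Big\},\qquad\mu\in\Z^r\text{ primitive}.
\]
If $\Pi$ is rational, then $\log a_i/\log a_j\in\Q$ whenever $\mu_i\mu_j\ne0$, so $\mu$ is pure by (A$'$). In that case choose a chart $\tau_\Pi$ at $\infty$, with $m=r-1$, whose last coordinate is $w=\chi_\mu(\bt)$. Then $|\log w|$ is a constant multiple of the distance from $\bn$ to $\Pi$. Moreover $\Pi$ is not a wall of $\tau_\Pi$, since $\bn\mapsto(\Log\bz,\log w)$ is a linear isomorphism of $\R^r$.

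Consider all the walls of $\tau_v$, $\tau_\infty$ and the $\tau_\Pi$. They include the $r\geq2$ coordinate hyperplanes. Given $\bn$, let $\Pi$ be a nearest wall, and let $\rho$ be the distance from $\bn$ to the union of the other walls. We claim that $\gamma\in\ca U(W)$ for one of our charts and some power of two $W\asymp\rho$, provided that $\rho$ is large.
\begin{itemize}
\item If $\Pi$ is not a wall of $\tau_\infty$, use $\tau_\infty$.
\item If $\Pi$ is irrational, it is not a wall of $\tau_v$; use $\tau_v$.
\item Otherwise $\tau_\Pi$ is defined. Let $W_0$ be the power of two in $(c\rho/2,c\rho]$, for a small constant $c$. If $|\log w|\le W_0$, use $\tau_\Pi$ with $W=W_0$. If not, $\bn$ is at distance $\gg\rho$ from every wall; use $\tau_\infty$.
\end{itemize}
This proves the claim.

The vector $\bn$ is within $\rho$ of two distinct walls, hence within $O(\rho)$ of their intersection, which has codimension two. If $r=2$, this forces $\rho\asymp N$, and Lemma~\ref{l:cube}(i) gives $O(N)$ points.

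Let $r\ge3$, so that all our charts have $m\ge2$. There are $O(N^{r-1})$ vectors with $\rho\le\sqrt N$. For the others, $\sqrt N\ll W\ll N$. Put $k=N/W$. The points with a given $W$ are covered by $O(k^{r-2})$ cubes of side $W$. By Lemma~\ref{l:cube}(ii), their number is
\[
\ll N^{r-2}\big(k^2+k^{4/3}W^{2/3}+k^{3/5}W\big)
=N^{r-1}\Big(\frac N{W^2}+\Big(\frac N{W^2}\Big)^{1/3}+\Big(\frac WN\Big)^{2/5}\Big).
\]
Each of the three terms in the last bracket has a bounded sum over the powers of two with $\sqrt N\ll W\ll N$. The total is $O(N^{r-1})$.

\subsection*{Effectivity}
The case $r=1$ was treated effectively, and the estimates are explicit once the auxiliary objects are known. These can be computed as follows.

An algebraic function of degree $d$ lies in $\Omega$ exactly when it lies in $\Qb(t_1^{1/d!},\dots,t_r^{1/d!})$. This is decided by factoring.

Let $\Delta_0$ be the product of those irreducible non-monomial factors of $\Delta$ along which $\Qb(\bt,y)$ ramifies. Then $\lambda$ is degenerate if and only if $\langle\nu,\lambda\rangle$ is constant on the exponents $\nu$ of $\Delta_0$. To see this, take $\lambda=e_r$ and $\KK=\overline{K(t_1,\dots,t_{r-1})}$. Both conditions say that $y\in\KK[t_r^{\pm1/d!}]$, since the unramified covers of $\Gm$ over $\KK$ are Kummer. So the degenerate pure vectors are found by linear algebra.

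Lemma~\ref{l:split} needs only finitely many terms of each root, and the Newton--Puiseux algorithm in the variable $T$ supplies them.

In case (B), the functions $\psi_\tau$ are piecewise linear with rational coefficients. We enumerate charts until their maximum is positive on $|\xi|=1$, a decidable condition, and then compute its minimum there.

In case (A), every wall at $\infty$ is given by a vector $\mu$ as above. Two such walls coincide exactly when the vectors are proportional, and one is rational exactly when $\mu$ is pure. So the distinct walls can be listed, and the angles between them bounded from below. \qed

\begin{thebibliography}{BGM24}

\bibitem[BGM24]{BGM} L. Bary-Soroker, D. Garzoni and V. Matei, \emph{On the irreducibility of $f(2^n,3^m,X)$ and other such polynomials}, arXiv:2405.04058.

\bibitem[Bom83]{Bom} E. Bombieri, \emph{On Weil's ``th\'eor\`eme de d\'ecomposition''}, Amer. J. Math. \textbf{105} (1983), 295--308.

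\bibitem[BP89]{BP} E. Bombieri and J. Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. \textbf{59} (1989), 337--357.

\bibitem[Coh81]{Coh} S. D. Cohen, \emph{The distribution of Galois groups and Hilbert's irreducibility theorem}, Proc. London Math. Soc. (3) \textbf{43} (1981), 227--250.

\bibitem[CZ98]{CZ98} P. Corvaja and U. Zannier, \emph{Diophantine equations with power sums and universal Hilbert sets}, Indag. Math. \textbf{9} (1998), 317--332.

\bibitem[CZ05]{CZ05} P. Corvaja and U. Zannier, \emph{$S$-unit points on analytic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 76--92.

\bibitem[D\`eb86]{Deb86} P. D\`ebes, \emph{$G$-fonctions et th\'eor\`eme d'irr\'eductibilit\'e de Hilbert}, Acta Arith. \textbf{47} (1986), 371--402.

\bibitem[D\`eb92]{Deb92} P. D\`ebes, \emph{On the irreducibility of the polynomials $P(t^m,Y)$}, J. Number Theory \textbf{42} (1992), 141--157.

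\bibitem[Fal83]{Fal} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Int26]{Sieve} \emph{Integral points on thin sets of type II: a Galois-group-dependent polynomial sieve}, arXiv:2612.18231.

\bibitem[Mil64]{Mil} J. Milnor, \emph{On the Betti numbers of real varieties}, Proc. Amer. Math. Soc. \textbf{15} (1964), 275--280.

\bibitem[OAI26]{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026, as cited in arXiv:2612.21341.

\bibitem[PR12]{PR} A. Parusi\'nski and G. Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra \textbf{365} (2012), 29--41.

\bibitem[R\'em10]{Rem} G. R\'emond, \emph{Nombre de points rationnels des courbes}, Proc. London Math. Soc. (3) \textbf{101} (2010), 759--794.

\bibitem[SS26]{SS} S. Siksek and M. Stoll, \emph{Hilbert's irreducibility for $\mathbb G_m$}, arXiv:2609.04551.

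\bibitem[Zan10]{Zan} U. Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. \textbf{153} (2010), 397--425.

\end{thebibliography}

\end{document}
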